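\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the representation theorem for normed modules}
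\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Di Marino,
Lu\v{c}i\'{c} and Pasqualetto: every countably-generated normed
\(L^0\)-module is the space of sections of a measurable bundle of closed
subspaces of a prescribed universal separable Banach space. The fibers
are embedded by an explicit formula, built from the nearest-point
projection of the Hilbert cube onto their dual balls. A single inequality
shows that this embedding depends continuously on the norm of the fiber,
which settles its measurability. We use neither liftings nor selection
theorems, and the measure need not be complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Gigli's calculus on metric measure spaces \cite{Gigli}, vector fields
and differential forms are not defined point by point. They are elements
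of \emph{normed \(L^0(\mm)\)-modules}, that is, of complete modules over
the ring of measurable functions whose norm takes values in that ring.
Closely related structures had appeared before, as randomly normed spaces
\cite{HLR} and as lattice-normed spaces \cite{Gutman}.
\bigskip

One would like to recover the pointwise picture, by realising such a
module as the space of sections of a family of Banach spaces. For locally
finitely-generated modules this was done in \cite{LP}. Di Marino,
Lu\v{c}i\'{c} and Pasqualetto \cite[Theorem 4.13]{DLP} then treated all
countably-generated modules, in particular all separable ones, over a
complete \(\sigma\)-finite measure space. They showed that the fibers can
be taken to be closed subspaces of any given universal separable Banach
space \(\B\), varying in a weakly measurable way. Their result and its
ingredients have since been used in \cite{GLP,CLP,KP}, among other works.

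Our purpose is to give a much simpler proof of this theorem, for an
arbitrary \(\sigma\)-finite measure space; see Theorem
\ref{thm:representation}. Besides basic measure theory, the proof uses
only the Hahn--Banach theorem, elementary Hilbert space geometry, and the
separability of the space of continuous functions on a compact metric
space.

\subsection*{Measurable families of embeddings}
Abstract fibers are easy to produce, and each of them embeds into \(\B\)
by universality. The difficulty is to choose all the embeddings in a
measurable way.

In \cite{DLP}, the fibers and a family of norming functionals on them are
obtained by lifting the module and its dual, on the basis of the von
Neumann--Maharam theorem. The dual ball of each fiber is then placed in
the Hilbert cube and pulled back to the Cantor set, and the Cantor set is
retracted onto the resulting closed set. Measurability is carried through
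these operations by the calculus of correspondences
\cite[Theorem 4.6]{DLP}. A variant without liftings is sketched in
\cite[Remark 4.14]{DLP}; it still goes through the dual module and the
same embedding theorem.

The embedding problem has also been studied in descriptive set theory.
Kurka \cite[Lemma 2.4]{Kurka} constructed Borel families of embeddings
into the Gurari\u{\i} space by successive approximations. C\'uth,
Dole\v{z}al, Doucha and Kurka \cite[Proposition 2.12]{CDDK} obtained
continuous families by a considerably more technical construction, under
the assumption that the generating vectors are linearly independent.

\subsection*{Representation via nearest-point projections}
We exploit the fact that dual balls are \emph{convex}, which is lost on
passing to the Cantor set. The argument runs as follows.
\begin{itemize}
\item Rescale the generators \(v_n\) so that \(|v_n|\leq 2^{-n}\). The
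pointwise norms of their rational combinations define a seminorm \(p_x\)
on \(\ell^2\) for each point \(x\).
\item The dual ball of such a seminorm \(p\) is a closed convex subset of
the Hilbert cube \(Q\subseteq\ell^2\). If \(r_p\) is the nearest-point
projection onto it, then
\[
T_p[h]\coloneqq\la r_p(\cdot),h\ra\in C(Q)
\]
is linear in \(h\) and has norm \(p(h)\). The variational inequality for
\(r_p\) shows that \(T_p[h]\) is continuous in \(p\); see Proposition
\ref{prop:embedding}.
\item View \(C(Q)\) as a subspace of \(\B\) and send \(v_n\) to the map
\(x\mapsto T_{p_x}[e_n]\). This assignment extends to the required
isomorphism.
\end{itemize}

Several of the ingredients are known. Representing vectors as functions
on the dual ball is the idea of Banach and Mazur
\cite[Chapter XI, \S 8]{Banach}. The first and last steps are routine,
and have counterparts in \cite[Remark 4.14 and Lemma 4.9]{DLP}. The
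continuous dependence of the dual ball on the seminorm appears in
\cite[\S 4]{CDDK2}, and the H\"older dependence of a projection on the
convex set is classical \cite{Daniel,Moreau}. Our contribution is to
combine these facts into a formula that replaces the measurable embedding
theorems described above. Every step is proved here.

\subsection*{Further consequences}
The proof of the representation theorem ends with \S\ref{ss:repr}. In
\S\ref{ss:functor} we deduce, for completeness, the equivalence of
categories of \cite[Theorem 4.15]{DLP}. In Appendix \ref{s:continuous} we
observe that our formula also removes the assumption of linear
independence from the result of \cite{CDDK} just mentioned.

\section{Preliminaries}

All Banach spaces are real, and \(\N=\{1,2,\ldots\}\). Metric spaces carry
their Borel \(\sigma\)-algebras. We fix a \(\sigma\)-finite measure space
\((\X,\Sigma,\mm)\), together with a measure \(\mm'\) having the same null
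sets as \(\mm\) and satisfying \(\mm'(\X)\leq 1\).

\subsection{Normed \texorpdfstring{\(L^0(\mm)\)}{L0(m)}-modules}
Let \(L^0(\mm)\) be the ring of measurable functions \(\X\to\R\) modulo
\(\mm\)-a.e.\ equality, with the topology of convergence in
\(\mm'\)-measure. The simple functions with rational values form a dense
subring, which we denote by \(\mathcal R\).

\begin{definition}[Normed module \cite{Gigli}]
A \emph{normed \(L^0(\mm)\)-module} is a module \(\M\) over \(L^0(\mm)\)
with a non-negative map \(|\cdot|\colon\M\to L^0(\mm)\), vanishing only at
\(0\), such that
\[
|v+w|\leq|v|+|w|,\qquad|f\cdot v|=|f||v|
\qquad\text{for all }v,w\in\M\text{ and }f\in L^0(\mm),
\]
and such that the distance
\(\sfd_\M(v,w)\coloneqq\int|v-w|\wedge 1\,{\rm d}\mm'\) is complete.
We call \(\M\) \emph{countably-generated} if the \(L^0(\mm)\)-linear span
of some sequence is dense in \(\M\).
\end{definition}

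The axioms imply that the sum, the multiplication
\(L^0(\mm)\times\M\to\M\) and the pointwise norm \(|\cdot|\) are
continuous. A \emph{morphism} is an \(L^0(\mm)\)-linear map that does not
increase the pointwise norm. An \emph{isomorphism} is thus an
\(L^0(\mm)\)-linear bijection that preserves it.

\subsection{Separable Banach bundles}
A separable Banach space \(\B\) is \emph{universal} if it contains a
linearly isometric copy of every separable Banach space. We fix such a
space.

\begin{definition}[Bundles and sections \cite{DLP}]
A \emph{separable Banach \(\B\)-bundle} \(\E\) over \(\X\) assigns to each
\(x\in\X\) a closed linear subspace \(\E(x)\subseteq\B\), in such a way
that
\[
\{x\in\X:\E(x)\cap U\neq\emptyset\}\in\Sigma
\qquad\text{for every open set }U\subseteq\B.
\]
A \emph{section} of \(\E\) is a measurable map \(s\colon\X\to\B\) with
\(s(x)\in\E(x)\) for all \(x\). We write \(\Gamma(\E)\) for the space of
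sections modulo \(\mm\)-a.e.\ equality, and put
\(|s|(x)\coloneqq\|s(x)\|_\B\).
\end{definition}

With the pointwise operations, \(\Gamma(\E)\) is a normed
\(L^0(\mm)\)-module. Indeed, a Cauchy sequence has a subsequence that
converges outside a null set; since the fibers are closed, the limit,
extended by zero, is a section. Bounded sections are dense by truncation,
so \(\Gamma(\E)\) is also their completion, which is how it is introduced
in \cite{DLP}.

\begin{lemma}[Pointwise dense sequences]\label{lem:dense}
Let \(t_j\colon\X\to\B\), \(j\in\N\), be measurable maps such that the
closure \(\E(x)\) of \(\{t_j(x):j\in\N\}\) is a linear subspace for every
\(x\in\X\). Then \(\E\) is a separable Banach \(\B\)-bundle, and the finite
sums \(\sum_{j\leq k}\chi_{A_j}\cdot t_j\) with \(A_j\in\Sigma\) are dense
in \(\Gamma(\E)\).
\end{lemma}
\begin{proof}
For \(U\) open, the set where \(\E(x)\) meets \(U\) is
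\(\bigcup_j t_j^{-1}(U)\in\Sigma\). Given a section \(t\) and \(\eps>0\),
let \(A_j\) be the set of those \(x\) for which \(j\) is the first index
with \(\|t(x)-t_j(x)\|_\B<\eps\). These sets form a measurable partition
of \(\X\). Hence the distance from \(t\) to
\(\sum_{j\leq k}\chi_{A_j}\cdot t_j\) is at most
\(\eps+\mm'(\bigcup_{j>k}A_j)\), which is less than \(2\eps\) for large
\(k\).
\end{proof}

\subsection{Projections and the Hilbert cube}
We write \(\la\cdot,\cdot\ra\), \(\|\cdot\|_2\) and \((e_n)_n\) for the
scalar product, the norm and the standard basis of \(\ell^2\). If
\(K\subseteq\ell^2\) is non-empty, closed and convex, then each
\(z\in\ell^2\) has a unique nearest point \(r(z)\) in \(K\). The map \(r\)
is \(1\)-Lipschitz, fixes the points of \(K\), and satisfies
\begin{equation}\label{eq:variational}
\la z-r(z),y\ra\leq\la z-r(z),r(z)\ra\qquad\text{for all }y\in K;
\end{equation}
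see \cite[Theorem 5.2 and Proposition 5.3]{Brezis}.

Let \(V\subseteq\ell^2\) be the countable \(\Q\)-vector space of finitely
supported rational sequences, and let
\[
Q\coloneqq\{z\in\ell^2:|z_n|\leq 2^{-n}\text{ for all }n\in\N\}
\]
be the Hilbert cube. It is compact, so \(C(Q)\) is a separable Banach
space. Note that \(V\) is dense in \(\ell^2\) and \(V\cap Q\) is dense in
\(Q\).

\section{Representation of normed modules via projections}

\subsection{Embeddings that depend continuously on the seminorm}
Let \(\mathcal S\) be the set of seminorms \(p\) on \(\ell^2\) such that
\[
p(h)\leq\sum_{n\in\N}2^{-n}|h_n|\qquad\text{for all }h\in\ell^2.
\]
Each \(p\in\mathcal S\) satisfies \(p\leq\|\cdot\|_2\), and so is
\(1\)-Lipschitz. By homogeneity and continuity, it is determined by its
restriction to \(Q\). We may therefore regard \(\mathcal S\) as a subset
of \(C(Q)\), and hence as a separable metric space with the distance
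\begin{equation}\label{eq:distance}
\sfd(p,p')\coloneqq\max_{z\in Q}|p(z)-p'(z)|
=\sup_{q\in V\cap Q}|p(q)-p'(q)|.
\end{equation}

\begin{proposition}[Continuous family of embeddings]\label{prop:embedding}
There are linear maps \(T_p\colon\ell^2\to C(Q)\), \(p\in\mathcal S\), such
that the following hold for all \(h\in\ell^2\) and \(p,p'\in\mathcal S\):
\begin{itemize}
\item[\(\rm i)\)] \(\|T_p[h]\|_{C(Q)}=p(h)\).
\item[\(\rm ii)\)]
\(\|T_p[h]-T_{p'}[h]\|_{C(Q)}\leq 2\,\|h\|_2\,\sfd(p,p')^{1/2}\).
\end{itemize}
\end{proposition}
\begin{proof}
Consider the dual ball
\[
K_p\coloneqq\{y\in\ell^2:|\la y,h\ra|\leq p(h)\text{ for all }h\in\ell^2\}.
\]
It is closed, convex and contains \(0\). Testing with \(h=e_n\) shows that
\(K_p\subseteq Q\). Since \(p\leq\|\cdot\|_2\), the Hahn--Banach and Riesz
theorems give
\begin{equation}\label{eq:support}
p(h)=\max_{y\in K_p}\la y,h\ra\qquad\text{for all }h\in\ell^2.
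\end{equation}
Let \(r_p\) be the nearest-point projection onto \(K_p\), and define
\[
T_p[h](z)\coloneqq\la r_p(z),h\ra\qquad\text{for }h\in\ell^2\text{ and }z\in Q.
\]
This expression is linear in \(h\) and continuous in \(z\).

\smallskip\noindent
i) As \(K_p\subseteq Q\), we have \(r_p(Q)=K_p\). The claim thus follows
from \eqref{eq:support} and the definition of \(K_p\).

\smallskip\noindent
ii) Fix \(z\in Q\) and put \(a\coloneqq r_p(z)\), \(b\coloneqq r_{p'}(z)\).
By \eqref{eq:variational} and \eqref{eq:support} we have
\(\la z-a,a\ra=p(z-a)\), while \(\la z-a,b\ra\leq p'(z-a)\) because
\(b\in K_{p'}\). Since \((z-a)/2\in Q\), it follows that
\[
\la z-a,b-a\ra\leq p'(z-a)-p(z-a)\leq 2\,\sfd(p,p').
\]
By symmetry, \(\la z-b,a-b\ra\leq 2\,\sfd(p,p')\). Adding the two
inequalities gives \(\|a-b\|_2^2\leq 4\,\sfd(p,p')\), and ii) follows from
the Cauchy--Schwarz inequality.
\end{proof}

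\subsection{Representation theorem}\label{ss:repr}

\begin{theorem}[Representation theorem]\label{thm:representation}
Let \((\X,\Sigma,\mm)\) be a \(\sigma\)-finite measure space and \(\B\) a
universal separable Banach space. Then every countably-generated normed
\(L^0(\mm)\)-module \(\M\) is isomorphic to \(\Gamma(\E)\) for some
separable Banach \(\B\)-bundle \(\E\) over \(\X\).
\end{theorem}
\begin{proof}
\textsc{Step 1: the seminorms.}
Let \((v_n)_n\) generate \(\M\). After multiplying \(v_n\) by the
invertible function \(2^{-n}(1+|v_n|)^{-1}\), we may assume that
\(|v_n|\leq 2^{-n}\). For \(q\in V\), put \(v^q\coloneqq\sum_n q_nv_n\) and
choose a measurable representative \(x\mapsto p_x(q)\) of \(|v^q|\). The
countably many relations
\[
p_x(q+q')\leq p_x(q)+p_x(q'),\qquad
p_x(\lambda q)=|\lambda|\,p_x(q),\qquad
0\leq p_x(q)\leq\sum_n 2^{-n}|q_n|,
\]
where \(q,q'\in V\) and \(\lambda\in\Q\), hold outside a single null set
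\(N\in\Sigma\). Redefining \(p_x\coloneqq 0\) for \(x\in N\), we make them
hold everywhere. Each \(p_x\) is then \(1\)-Lipschitz on \(V\), and extends
by continuity to an element of \(\mathcal S\).

By \eqref{eq:distance}, the function \(x\mapsto\sfd(p_x,p)\) is measurable
for every \(p\in\mathcal S\). Since open subsets of \(\mathcal S\) are
countable unions of balls, the map \(x\mapsto p_x\in\mathcal S\) is
measurable.

\smallskip\noindent
\textsc{Step 2: the bundle.}
Fix a linear isometric embedding \(J\colon C(Q)\to\B\), and set
\[
s_n(x)\coloneqq J\big(T_{p_x}[e_n]\big),\qquad
s^q(x)\coloneqq\sum_n q_ns_n(x)=J\big(T_{p_x}[q]\big)
\qquad\text{for }n\in\N,\ q\in V.
\]
These maps are measurable by Step 1 and Proposition
\ref{prop:embedding} ii). By Proposition \ref{prop:embedding} i) we have
\(\|s^q(x)\|_\B=p_x(q)\), so that
\begin{equation}\label{eq:same_norm}
|s^q|=|v^q|\quad\mm\text{-a.e.}\qquad\text{for all }q\in V.
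\end{equation}
Let \(\E(x)\) be the closure of \(\{s^q(x):q\in V\}\). Being the closure of
a \(\Q\)-linear subspace of \(\B\), it is a linear subspace. By Lemma
\ref{lem:dense}, \(\E\) is a separable Banach \(\B\)-bundle and the
\(\mathcal R\)-linear span of \((s_n)_n\) is dense in \(\Gamma(\E)\).

\smallskip\noindent
\textsc{Step 3: the isomorphism.}
Given \(f_1,\ldots,f_k\in\mathcal R\), split \(\X\) into finitely many
measurable sets on each of which \((f_1,\ldots,f_k,0,\ldots)\) is a
constant \(q\in V\). Applying \eqref{eq:same_norm} on each set, we get
\[
\Big|\sum_{n\leq k}f_n\cdot s_n\Big|=\Big|\sum_{n\leq k}f_n\cdot v_n\Big|
\quad\mm\text{-a.e.}
\]
Hence \(\sum_n f_n\cdot v_n\mapsto\sum_n f_n\cdot s_n\) is a well-defined
\(\mathcal R\)-linear bijection between the \(\mathcal R\)-linear spans of
\((v_n)_n\) and \((s_n)_n\). It preserves the pointwise norm, and thus the
distance. The first span is dense in \(\M\), because \(\mathcal R\) is
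dense in \(L^0(\mm)\), and the second is dense in \(\Gamma(\E)\) by Step 2.
As both modules are complete, the map extends to a surjective isometry
\(\Phi\colon\M\to\Gamma(\E)\). By continuity of the operations and density
of \(\mathcal R\), the map \(\Phi\) is \(L^0(\mm)\)-linear and preserves the
pointwise norm.
\end{proof}

\begin{remark}{\rm
When \(\mm\) is complete, maps \(s_n\) satisfying \eqref{eq:same_norm} can
also be extracted from the von Neumann--Aumann selection theorem
\cite[Theorem III.22]{CV}, applied to the set of those
\((x,(b_n)_n)\in\X\times\B^\N\) with \(\|\sum_n q_nb_n\|_\B=p_x(q)\) for all
\(q\in V\). This transfers the difficulty to the theory of analytic sets,
on which that theorem rests. Proposition \ref{prop:embedding} makes that
theory unnecessary and provides the maps explicitly.
\fr}\end{remark}

\subsection{The section functor}\label{ss:functor}
Let \(\E,\F\) be separable Banach \(\B\)-bundles. As in \cite{DLP}, a
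\emph{morphism} \(\varphi\colon\E\to\F\) is a family of linear contractions
\(\varphi_x\colon\E(x)\to\F(x)\) such that \((x,b)\mapsto\varphi_x(b)\) is
measurable on \(\{(x,b):b\in\E(x)\}\), for the trace of the product
\(\sigma\)-algebra of \(\X\times\B\). Families that agree for
\(\mm\)-a.e.\ \(x\) are identified. The formula
\(\Gamma(\varphi)(s)(x)\coloneqq\varphi_x(s(x))\) makes \(\Gamma\) a functor.

In this subsection only, we use Castaing's theorem
\cite[Theorem III.9]{CV}, in the following form: every separable Banach
\(\B\)-bundle \(\E\) has sections \((t_j)_j\) such that
\(\{t_j(x):j\in\N\}\) is dense in \(\E(x)\) for all \(x\). The argument
below is essentially that of \cite[\S 4.2]{DLP}.

\begin{corollary}[Serre--Swan theorem]
The functor \(\Gamma\) is an equivalence between the category of separable
Banach \(\B\)-bundles over \(\X\) and the category of countably-generated
normed \(L^0(\mm)\)-modules.
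\end{corollary}
\begin{proof}
Given \(\E\), choose \((t_j)_j\) as above. These sections generate
\(\Gamma(\E)\) by Lemma \ref{lem:dense}, so \(\Gamma\) takes values in the
stated category. In view of Theorem \ref{thm:representation}, it remains
to show that each morphism \(\Psi\colon\Gamma(\E)\to\Gamma(\F)\) equals
\(\Gamma(\varphi)\) for exactly one \(\varphi\).

Choose sections \(t'_j\) representing \(\Psi(t_j)\). After setting them
equal to zero on a common null set, we have
\[
\Big\|\sum_j q_jt'_j(x)\Big\|_\B\leq\Big\|\sum_j q_jt_j(x)\Big\|_\B
\qquad\text{for all }q\in V\text{ and }x\in\X.
\]
Thus there is a unique linear contraction
\(\varphi_x\colon\E(x)\to\F(x)\) with \(\varphi_x(t_j(x))=t'_j(x)\) for all
\(j\). For \(b\in\E(x)\), let \(j_k(x,b)\) be the first index \(j\) with
\(\|b-t_j(x)\|_\B<1/k\). Each function \(j_k\) is measurable, and hence so
is \((x,b)\mapsto\varphi_x(b)=\lim_k t'_{j_k(x,b)}(x)\). The morphisms
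\(\Gamma(\varphi)\) and \(\Psi\) agree on the generators \(t_j\), so they
coincide. Finally, if \(\Gamma(\psi)=\Psi\), then for \(\mm\)-a.e.\ \(x\) we
have \(\psi_x(t_j(x))=t'_j(x)\) for all \(j\), and therefore
\(\psi_x=\varphi_x\).
\end{proof}

If \(L^0(\mm)\) is separable, then a normed module is countably-generated
if and only if it is separable, since the coefficients can be restricted
to a countable dense set. In that case the corollary describes the
category of separable normed modules.

\appendix
\section{Continuous embeddings of arbitrary seminorms}\label{s:continuous}

Following \cite{CDDK}, let \(\mathcal P\) be the metrisable space of all
seminorms on the \(\Q\)-vector space \(V\), with the topology of pointwise
convergence. Each \(\mu\in\mathcal P\) extends uniquely to a seminorm on
the space \(c_{00}\) of finitely supported real sequences. The next
statement is proved in \cite[Proposition 2.12]{CDDK} on the set of those
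\(\mu\) whose extension is a norm.

\begin{corollary}\label{cor:continuous}
There are continuous maps \(\sigma_n\colon\mathcal P\to\B\) such that
\(\|\sum_n h_n\sigma_n(\mu)\|_\B=\mu(h)\) for all \(\mu\in\mathcal P\) and
\(h\in c_{00}\).
\end{corollary}
\begin{proof}
The inequality \(|\mu(h)-\mu(h')|\leq\sum_n|h_n-h'_n|\,\mu(e_n)\) shows that
\((\mu,h)\mapsto\mu(h)\) is continuous on \(\mathcal P\times\R^k\) for each
\(k\). Put \(c_n(\mu)\coloneqq 2^{-n}(1+\mu(e_n))^{-1}\). The seminorm
\(h\mapsto\mu\big((c_n(\mu)h_n)_n\big)\) on \(c_{00}\) extends to an element
\(p^\mu\) of \(\mathcal S\), and \(\mu\mapsto p^\mu(q)\) is continuous for
every \(q\in V\). Since the functions \(p^\mu\) are \(1\)-Lipschitz and
\(Q\) is compact, the map \(\mu\mapsto p^\mu\in\mathcal S\) is continuous.
Let \(J\colon C(Q)\to\B\) be a linear isometric embedding. By Proposition
\ref{prop:embedding}, the maps
\(\sigma_n(\mu)\coloneqq c_n(\mu)^{-1}J\big(T_{p^\mu}[e_n]\big)\) have the
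required properties.
\end{proof}

\begin{remark}{\rm
Let \(F(\mu)\subseteq\B\) be the closed span of \((\sigma_n(\mu))_n\). It is
isometric to the Banach space determined by \(\mu\), and the set
\(\{\mu:F(\mu)\cap U\neq\emptyset\}\) is open for every open
\(U\subseteq\B\). An admissible topology on the closed subspaces of \(\B\)
(see \cite[\S 2.1]{CDDK}) is second countable, and has a subbasis made of
countable unions of sets
\[
\{Y:Y\cap U\neq\emptyset\}\setminus\{Y:Y\cap U'\neq\emptyset\},
\qquad U,U'\subseteq\B\text{ open}.
\]
The preimage under \(F\) of any open set is therefore an \(F_\sigma\) set.
Restricted to the seminorms that determine infinite-dimensional spaces,
\(F\) is thus a \(\boldsymbol\Sigma^0_2\)-measurable reduction of the kind
asked for at the beginning of \cite[\S 2]{CDDK}.
\fr}\end{remark}

\end{document}
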